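\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\diff}{\operatorname{Diff}}
\newcommand{\isom}{\operatorname{Isom}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\calS}{\mathcal S}
\newcommand{\calL}{\mathcal L}
\newcommand{\calA}{\mathcal A}

\begin{document}

\title{Circle Actions and Fundamental Groups of Diffeomorphism Groups}
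\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_p$ be the circle bundle with Euler class $px$ over a closed oriented $2n$-manifold $B$ with $x^n\neq0$, for example an integral symplectic manifold. We show that rotation of the fibers has infinite order in $\pi_1(\diff(M_p))$ for $|p|\ge n+2$, and that this bound is optimal for every odd $n\ge7$. The optimal bound drops to $|p|\ge3$ if $\chi(B)\ne0$, or if $\diff(M_p)$ is replaced by the isometry group of an arbitrary invariant metric. The group $\pi_1(\diff(M_p))$ itself is infinite for all $|p|\ge3$, and for all $p$ if $n=2$.
\end{abstract}

\maketitle

\centerline{\sc Contents}
\medskip
\noindent 1. Introduction
\medskip

\noindent{\bf Part I. Invariants of Loops of Diffeomorphisms}

\noindent 2. Three Invariants of the Fiber Rotation

\noindent 3. Review of Surgery and Concordance Theory
\medskip

\noindent{\bf Part II. Applications to Circle Actions}

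\noindent 4. Rotations of Infinite Order

\noindent 5. Rotations of Finite Order

\noindent 6. The Fundamental Group of $\diff(M_p)$
\medskip

\noindent References

\section{{\bf Introduction}}

A circle action on a closed manifold is a loop in its diffeomorphism group, and it is usually hard to tell whether this loop has infinite order. In this paper we study the loop $a$ which rotates the fibers of the circle bundle $M_p$ with Euler class $px$, $p\ne0$, over a closed oriented $2n$-manifold $B$. We assume $x^n\ne0$, as holds for the class of an integral symplectic form. We prove that $a$ has infinite order in $\pi_1(\diff(M_p))$ whenever $|p|\ge n+2$, and we construct examples which show that this bound cannot be lowered.

Maeda, Rosenberg and Torres-Ardila \cite{MRT1} used Wodzicki-Chern-Simons (WCS) forms to study one such rotation on $S^2\times S^3$. Their main theorem states that it is not homotopic to the trivial action and that $\pi_1(\diff(S^2\times S^3))$ is infinite. In \cite{MRT2} they treated K\"ahler surfaces $B$ with $|p|\gg0$. They later found that WCS forms need not be closed, and restated the results of \cite{MRT2} for isometry groups \cite{MRT3}. The strongest result of this type that we know is due to Egi, Maeda and Rosenberg \cite{EMR}: if $B$ is symplectic, $n$ is even and $|p|\gg0$, then $a$ has infinite order in $\pi_1(\isom(M_p,g_p))$ for metrics $g_p$ adapted to the symplectic form. For the group of strict contactomorphisms, see \cite{CS,MR}. These subgroup results do not imply the corresponding statements for $\diff(M_p)$.

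Our results hold for both parities of $n$ and need no symplectic form. The rotation has infinite order in $\pi_1(\diff(M_p))$ if $|p|\ge n+2$, or if $|p|\ge3$ and $\chi(B)\neq0$ (Theorem \ref{thm:main}). For every odd $n\ge7$ and every $1\le p\le n+1$, there is a pair $(B,x)$ for which it has finite order (Theorem \ref{thm:sharp}). In the isometry group of any invariant metric, it has infinite order for all $|p|\geq3$ (Theorem \ref{thm:isom}). The bound $3$ is optimal in both places, as $B=\CP^n$ shows. For $n=2$, the only possible exceptions in $\diff(M_p)$ are the two bundles of lowest degree over a manifold homeomorphic to $\CP^2$ (Theorem \ref{thm:five}). This contains the main theorem of \cite{MRT1}, and restores the theorem of \cite{MRT2} for diffeomorphism groups with the exact range of $p$. Finally, $\pi_1(\diff(M_p))$ is infinite if $|p|\ge3$, if $|p|=2$ and $n$ is even, or if $n=2$ (Theorem \ref{thm:infinite}). For $n\ge5$ this range is also optimal.

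We do not know whether the examples in Theorem \ref{thm:sharp} can be chosen symplectic. Thus for symplectic $B$ with $n\ge3$, $\chi(B)=0$ and $3\le|p|\le n+1$, the order of $a$ in $\pi_1(\diff(M_p))$ is not decided here in general. We also make no claim that $n+2$ is optimal for even $n$.

The invariants we use are not new. The formula for the $\rho$-invariant of a circle bundle is due to Atiyah and Singer \cite{AS}. The higher torsion of circle bundles was computed by Igusa and Klein \cite{I3,I4}, and in analytic form by Bismut and Lott \cite{BL}. Bunke \cite{Bu} showed that equivariant higher analytic torsion depends only on the equivariant Euler characteristic, and Theorem \ref{thm:main}(ii) is a direct application of this circle of ideas. The combination of surgery and concordance theory in \S\S5--6 follows Farrell-Hsiang \cite{FH} and Hsiang-Jahren \cite{HJ}, who treated spheres and spherical space forms. Varying $\rho$-invariants by Wall realization is a standard device, cf.~\cite{CW}.
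\medskip

The paper has two parts. In Part I, \S2 computes three invariants of the iterates of $a$, and \S3 states the results from high dimensional topology that we need. In Part II, \S4 proves the theorems on infinite order, \S5 constructs the examples of finite order, and \S6 treats the whole group $\pi_1(\diff(M_p))$.

\bigskip
\noindent{\large\bf Part I. Invariants of Loops of Diffeomorphisms}
\medskip

A loop of diffeomorphisms determines a fiber bundle over $S^2$. In this part we compute invariants of this bundle for the fiber rotation. The main results are Propositions \ref{prop:rho} and \ref{prop:torsion}.

\section{{\bf Three Invariants of the Fiber Rotation}}

We fix notation in \S2.1. The invariant in \S2.2 depends only on the homotopy class of the action, while those in \S\S2.3--2.4 use the covering $M_1\to M_p$.

\subsection{Preliminaries on $M_p$}

Let $B$ be a closed, connected, oriented smooth manifold of dimension $2n\ge2$, and let $x\in H^2(B;\Z)$. In this section we do not assume $x^n\ne0$. Since $M_{-p}$ is $M_p$ with the action reversed, we take $p\ge1$ from now on. Let $\Z_p\subset S^1$ be the group of $p$th roots of unity, so that $M_p=M_1/\Z_p$. This covering defines a surjection $\epsilon:\pi_1(M_p)\to\Z_p$ which takes the fiber to $e^{2\pi i/p}$.

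For $\gamma\in\pi_1(\diff(M_p))$, let $E_\gamma\to S^2$ be the $M_p$-bundle with clutching function $\gamma$. Let $\Pi\subset\pi_1(\diff(M_p))$ be the subgroup of loops whose orbits lie in $\ker\epsilon$. It contains $a^p$. A loop $\gamma\in\Pi$ lifts to a loop of $\Z_p$-equivariant diffeomorphisms of $M_1$, so $E_\gamma$ has a $\Z_p$-covering $\widetilde E_\gamma$ with fiber $M_1$. If $\gamma$ is trivial, then $\widetilde E_\gamma\cong M_1\times S^2$ equivariantly.

The lift of $a^{pk}$ rotates the fibers of $M_1$ exactly $k$ times. Therefore, for a suitable generator $u\in H^2(S^2;\Z)$,
\begin{equation}\label{eq:E}
\widetilde E_{a^{pk}}\ \text{ is the circle bundle over $B\times S^2$ with Euler class }x+ku.
\end{equation}

\subsection{The Wang class}

As in \cite{MRT1}, two actions are \emph{homotopic} if they are homotopic as maps $S^1\times M\to M$. The $k$th iterate of an action $a$ is $a_k(\theta,y)=a(k\theta,y)$. The following observation is classical.

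\begin{lem}\label{lem:wang}
Let $\pi:M\to Y$ be a principal circle bundle with Euler class $e$ over a manifold, not necessarily compact. If $a_k$ is homotopic to the trivial action for some $k\ne0$, then multiplication by $e$ on $H^*(Y;\R)$ satisfies $\ker e\subset\im e$. The same holds on every covering of $Y$.
\end{lem}

\begin{proof}
Represent a class on $M$ by an invariant form $\omega$. The $d\theta$ component of $a_k^*\omega$ is $k$ times the contraction of $\omega$ with the generating vector field, which is a fixed nonzero multiple of $\pi^*\pi_!\omega$. If $a_k$ is homotopic to a map independent of $\theta$, then $\pi^*\pi_!=0$ in cohomology. By the Gysin sequence, $\im\pi_!=\ker e$ and $\ker\pi^*=\im e$. For the last claim, lift the homotopy to the pullback of $M$. The lift ends at a map independent of $\theta$.
\end{proof}

\subsection{The $\rho$-invariant}

We recall \cite[\S7]{AS}. Let $Y$ be a closed oriented odd dimensional manifold with a free orientation preserving $\Z_p$-action, and let $1\neq\zeta\in\Z_p$. If a multiple $rY$ bounds an oriented $\Z_p$-manifold $Z$, then $r\rho(\zeta,Y)$ is the fixed point term of the $G$-signature theorem for $Z$, minus the equivariant signature $\sign(\zeta,Z)$. The number $\rho(\zeta,Y)$ is independent of $Z$, and changes sign with the orientation of $Y$.

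For $\gamma\in\Pi$, set $\rho_\zeta(\gamma)=\rho(\zeta,\widetilde E_\gamma)$. This vanishes for the trivial loop, because $M_1\times S^2$ has an equivariant orientation reversing diffeomorphism.

Let $\calL(B)$ be the Hirzebruch class, given by the power series $t/\tanh t$. Define
\begin{equation}\label{eq:Q}
Q(c)=Q_{B,x}(c)=\Bigl\langle\calL(B)\,\frac{1-\tanh^2x}{(1+c\tanh x)^2},[B]\Bigr\rangle,
\qquad c_\zeta=\frac{\zeta+1}{\zeta-1}.
\end{equation}
The $p-1$ numbers $c_\zeta$ are distinct and differ from $\pm1$.

\begin{lem}\label{lem:Q}
(i) $Q$ is a rational polynomial of degree at most $n$, and the coefficient of $c^n$ is $(-1)^n(n+1)\langle x^n,[B]\rangle$.

(ii) For $\CP^n$ with the hyperplane class, $Q(c)=(n+1)(-c)^n$.

(iii) If $V$ is closed and oriented, then $Q_{B\times V,x}=\sign(V)\,Q_{B,x}$.
\end{lem}

\begin{proof}
The coefficient of $c^j$ is $(-1)^j(j+1)\langle\calL(B)(\tanh x)^j(1-\tanh^2x),[B]\rangle$, which gives (i). For (ii), we have $\calL(\CP^n)=(x/\tanh x)^{n+1}$. Substituting $t=\tanh x$ shows that $Q(c)$ is the residue of $t^{-n-1}(1+ct)^{-2}dt$ at $0$. Part (iii) follows from the signature theorem.
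\end{proof}

\begin{prop}\label{prop:rho}
For $1\ne\zeta\in\Z_p$,
$$\rho_\zeta(a^{pk})=k\,(1-c_\zeta^2)\,Q(c_\zeta)-s_k,$$
where $s_k$ is bounded independently of $k$, and $s_k=0$ if $n$ is odd.
\end{prop}

\begin{proof}
By (\ref{eq:E}), $\widetilde E_{a^{pk}}$ bounds the disk bundle $Z$ over $B\times S^2$ with Euler class $y=x+ku$. The action of $\zeta=e^{i\theta}$ on $Z$ is isotopic to the identity. Hence $s_k=\sign(\zeta,Z)$ is the ordinary signature of $Z$, which is at most $\dim H^*(B\times S^2;\R)$ in absolute value. It is zero for odd $n$, since $\dim Z=2n+4$.

The fixed set of $\zeta$ is the zero section. By \cite[\S\S6--7]{AS}, the fixed point term is
$$\bigl\langle\calL(B)\coth(y+i\theta/2),[B\times S^2]\bigr\rangle,
\quad\text{where}\quad
\coth(y+i\theta/2)=\frac{c_\zeta+\tanh y}{1+c_\zeta\tanh y}.$$
Since $u^2=0$, the coefficient of $u$ in the last expression is $k$ times its derivative at $y=x$. This derivative is $(1-c_\zeta^2)(1-\tanh^2x)(1+c_\zeta\tanh x)^{-2}$.
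\end{proof}

\subsection{Higher torsion}

Let $E\to S$ be a smooth bundle with compact fibers, and let $F$ be a flat Hermitian line bundle on $E$. Assume that $\pi_1(S)$ acts trivially on the homology of the fiber with coefficients in $F$. The Igusa-Klein torsion in degree two is a class $\tau(E/S;F)\in H^2(S;\R)$ with the following properties \cite{I3,I4}. Set
$$\Cl(\zeta)=\sum_{l\ge1}\frac{\operatorname{Im}\zeta^l}{l^2},\qquad|\zeta|=1,$$
and recall that $\Cl(\zeta)>0$ if $\operatorname{Im}\zeta>0$.

\begin{itemize}
\item[(T1)] $\tau$ is natural under pullback, and it vanishes if $F$ is trivial.
\item[(T2)] If $S$ is simply connected and $E$ is the union of subbundles $E_1,E_2$ along their common fiberwise boundary $E_0$, then $\tau(E)=\tau(E_1)+\tau(E_2)-\tau(E_0)$.
\item[(T3)] Let $Y\to S$ be a principal circle bundle with Euler class $y$. For $\zeta\in\Z_p$, let $F_\zeta$ be the flat line bundle on $Y/\Z_p$ given by the character $e^{2\pi i/p}\mapsto\zeta$. If $\zeta\ne1$, then $\tau((Y/\Z_p)/S;F_\zeta)=-p\Cl(\zeta)\,y$.
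\item[(T4)] If $E\to S'\to S$ are bundles and $F$ is acyclic on the fibers of $E\to S'$, then $\tau(E/S;F)$ is the Becker-Gottlieb transfer of $\tau(E/S';F)$.
\end{itemize}

For $\gamma\in\Pi$, the covering $\widetilde E_\gamma$ defines flat bundles $F_\zeta$ on $E_\gamma$. By naturality,
$$\tau_\zeta(\gamma)=\langle\tau(E_\gamma/S^2;F_\zeta),[S^2]\rangle$$
is a homomorphism $\Pi\to\R$.

\begin{prop}\label{prop:torsion}
For all $\zeta\in\Z_p$, we have $\tau_\zeta(a^{pk})=-pk\,\chi(B)\Cl(\zeta)$.
\end{prop}

\begin{proof}
Both sides vanish for $\zeta=1$. For $\zeta\ne1$, (\ref{eq:E}) and (T3) show that the torsion over $B\times S^2$ is $-p\Cl(\zeta)(x+ku)$. The transfer to $S^2$ multiplies by the Euler class of $TB$ and integrates over $B$. It takes $x$ to $0$ and $u$ to $\chi(B)u$. Now apply (T4).
\end{proof}

\section{{\bf Review of Surgery and Concordance Theory}}

The results in this section are used only in \S\S5--6. Let $Y$ be a compact, connected, oriented manifold of dimension $2n+1\ge7$ with finite cyclic fundamental group $\pi$. Write $\diff_\partial$ for diffeomorphisms which are the identity near the boundary.

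\subsection{Concordances}

Let $C(Y)$ be the group of diffeomorphisms of $Y\times I$ which fix $Y\times0\cup\partial Y\times I$. Restriction to $Y\times1$ gives an exact sequence
\begin{equation}\label{eq:conc}
\pi_1C(Y)\xrightarrow{\ r\ }\pi_1\diff_\partial(Y)\xrightarrow{\ \lambda\ }\pi_0\diff_\partial(Y\times I)\longrightarrow\pi_0C(Y).
\end{equation}
Here $\lambda$ regards a loop of diffeomorphisms as a single diffeomorphism of $Y\times I$.

\begin{itemize}
\item[(C1)] If $H_2(Y;\Q)=0$, then $\pi_0C(Y)$ and $\pi_0C(Y\times I)$ are finite.
\end{itemize}

Indeed, by \cite{HW,I1} there is an exact sequence
$$\Wh_1^+(\pi;\Z_2\oplus\pi_2Y)\to\pi_0C(Y)\to\Wh_2(\pi),$$
and likewise for $Y\times I$. As $\pi$ is abelian, the first group is a quotient of $|\pi|$ copies of the coinvariants $(\Z_2\oplus\pi_2Y)_\pi$, which have rank $b_2(Y)$. The last group is a quotient of the finite group $K_2(\Z\pi)$ \cite{Ku}.

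\begin{itemize}
\item[(C2)] Let $\dim Y\ge11$. A $4$-connected codimension zero embedding $Y\to Y'$ induces an isomorphism on $\pi_1C$. If $\pi_2Y=\pi_3Y=0$ and $\pi=\Z_p$, then $\pi_1C(Y)$ has rank $\lfloor(p-1)/2\rfloor$.
\end{itemize}

For Igusa's stability theorem \cite{I2} and \cite{WJR} give a natural isomorphism $\pi_1C(Y)\cong\pi_3\Wh^{\diff}(Y)$. By \cite{Wa}, this group is unchanged by $4$-connected maps, and $\pi_3\Wh^{\diff}(B\pi)\otimes\Q\cong K_3(\Z\pi)\otimes\Q$. The rank of $K_3(\Z\pi)$ is the number of complex places of $\Q\pi$ \cite{Bo,Ku}.

\subsection{Surgery}

The reference for this subsection is \cite[\S\S10, 13A, 14]{Wall}. The structure group $\calS_\partial(Y\times D^2)$ consists of classes of simple homotopy equivalences $f:W\to Y\times D^2$ which are diffeomorphisms on the boundary. It lies in an exact sequence of groups
\begin{equation}\label{eq:surg}
L^s_{2n+4}(\Z\pi)\xrightarrow{\ \omega\ }\calS_\partial(Y\times D^2)\xrightarrow{\ \nu\ }[Y\times D^2/\partial,\,G/O].
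\end{equation}

\begin{itemize}
\item[(S1)] By the $s$-cobordism theorem, we may take $W=Y\times I\times I$, with $f$ equal to the identity on the boundary outside $Y\times I\times1$. The restriction to this face defines a homomorphism
$$\partial:\calS_\partial(Y\times D^2)\to\pi_0\diff_\partial(Y\times I)/\text{concordance}.$$
If $Y$ is closed, a null homotopy of a loop $\gamma\in\pi_1\diff(Y)$ through continuous self maps gives a structure $H:Y\times D^2\to Y\times D^2$ with $\partial[H]=[\lambda(\gamma)]$.
\item[(S2)] If $Y$ is closed, $f$ extends by the identity to a homotopy equivalence $W\cup(Y\times D^2)\to Y\times S^2$. If this map preserves rational Pontryagin classes, then $\nu[f]$ has finite order.
\item[(S3)] Each character $\psi$ of $\pi$ gives a signature $\sigma_\psi:L^s_{2n+4}(\Z\pi)\to\Z$. Together they identify $L^s_{2n+4}(\Z\pi)\otimes\Q$ with the space of rational functions $\psi\mapsto\sigma_\psi$ on the character group satisfying $\sigma_{\bar\psi}=(-1)^n\sigma_\psi$.
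\item[(S4)] Let $Y\subset M_p$ have codimension zero, and form $E$ from $M_p\times S^2$ by replacing $Y\times D^2$ with the domain of $\omega(z)$. Its $\Z_p$-covering satisfies
$$\rho(\zeta,\widetilde E)=\pm\sum_\psi\sigma_{\psi\circ\epsilon}(z)\,\psi(\zeta),$$
where $\psi$ runs over the characters of $\Z_p$.
\end{itemize}

Statement (S4) is the definition of $\rho$, applied to the normal cobordism which realizes $z$. By Fourier inversion, the sum vanishes for all $\zeta\ne1$ iff $\sigma_{\psi\circ\epsilon}(z)$ is independent of $\psi$.

\bigskip
\noindent{\large\bf Part II. Applications to Circle Actions}
\medskip

In this part we show that the invariants of \S2 force $a$ to have infinite order for $p\ge n+2$. We then show that for a class of $S^2$-bundles $B$, the vanishing of these invariants forces finite order.

\section{{\bf Rotations of Infinite Order}}

Throughout this section we assume $x^n\ne0$. We treat diffeomorphism groups in \S4.1, isometry groups in \S4.2, and dimension five in \S4.3.

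\subsection{Diffeomorphism groups}

\begin{thm}\label{thm:main}
The fiber rotation has infinite order in $\pi_1(\diff(M_p))$ if either

(i) $p\ge n+2$, or

(ii) $p\ge3$ and $\chi(B)\ne0$.
\end{thm}

\begin{proof}
Suppose $a$ has finite order. Then $a^{pk}$ is trivial for infinitely many $k>0$, and $\rho_\zeta(a^{pk})=0$ for these $k$. Letting $k\to\infty$ in Proposition \ref{prop:rho} gives $Q(c_\zeta)=0$ for all $1\ne\zeta\in\Z_p$. Thus $Q$ has $p-1$ distinct roots. By Lemma \ref{lem:Q}(i), $Q$ has degree exactly $n$, so $p\le n+1$. This proves (i).

If $p\ge3$, then $\Cl(e^{2\pi i/p})>0$. Since $\tau_\zeta$ is a homomorphism to $\R$, Proposition \ref{prop:torsion} gives $\chi(B)=0$. This proves (ii).
\end{proof}

\subsection{Isometry groups}

\begin{thm}\label{thm:isom}
If $p\ge3$, the fiber rotation has infinite order in $\pi_1(\isom(M_p,g))$ for every Riemannian metric $g$ which it preserves.
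\end{thm}

\begin{proof}
The identity component $G$ of $\isom(M_p,g)$ is a compact Lie group. Let $T\subset G$ be a maximal torus containing the rotations $\exp(\theta\xi)$, $\theta\in\R/2\pi\Z$. Then $T$ acts on the bundle $M_p\to B$, which has an equivariant Euler class $\tilde e\in H^2_T(B;\Q)$.

We first show that $T$ has a fixed point in $B$. If not, $H_T^*(B;\Q)$ is a torsion module over $H^*(BT;\Q)$ by the localization theorem, so integration over $B$ is the zero map. But $\int_B\tilde e^{\,n}=p^n\langle x^n,[B]\rangle\ne0$.

Let $O$ be the fiber over a fixed point. There is a weight $\ell$ of $T$ such that $\exp\eta$ rotates $O$ by the angle $\ell(\eta)$. Let $w\in G$ normalize $T$. Then $wO$ is a one dimensional $T$-orbit. It contains a fiber, and so it is a fiber. For $y\in O$,
$$\exp(\theta\xi)\,wy=w\exp(\theta\Ad_{w^{-1}}\xi)\,y.$$
Thus the positively oriented fiber $wO$ is the image under $w$ of the loop which runs $\ell(\Ad_{w^{-1}}\xi)$ times around $O$. This integer is $\pm1$, because the loop is embedded. Since $w$ is homotopic to the identity, applying $\epsilon$ shows that the integer is $1$ modulo $p$. As $p\ge3$, it equals $1$.

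Let $\eta=\sum_w\Ad_w\xi$, summed over the Weyl group $W$. Then $\ell(\eta)=|W|$, so $\eta\neq0$. Being $W$-invariant, $\eta$ is central in the Lie algebra of $G$. Hence the loop $\exp(\theta\eta)$ maps to a nonconstant one parameter subgroup of the torus $G/[G,G]$, and so it has infinite order in $\pi_1(G)$. Conjugate loops in $G$ are homotopic, so this loop represents $a^{|W|}$.
\end{proof}

\begin{rem}\label{rem:cpn}
For $B=\CP^n$ with the hyperplane class, $M_1=S^{2n+1}$ and $M_2=\RP^{2n+1}$. The rotations are isometries of the round metrics, and lie in $SO(2n+2)$ and $SO(2n+2)/\{\pm1\}$. These groups have finite fundamental group. Thus the bound $p\ge3$ in Theorems \ref{thm:main}(ii) and \ref{thm:isom} is optimal for every $n$.
\end{rem}

\subsection{Dimension five}

\begin{thm}\label{thm:five}
Let $M\to B$ be a principal circle bundle over a closed, connected, oriented $4$-manifold, with Euler class $e$ satisfying $e^2\ne0$.

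(i) If some nonzero iterate of the rotation is homotopic to the trivial action, then $B$ is homeomorphic to $\CP^2$.

(ii) If the rotation has finite order in $\pi_1(\diff(M))$, then in addition $e$ is once or twice a generator of $H^2(B;\Z)$.
\end{thm}

\begin{proof}
(i) By Lemma \ref{lem:wang}, $\ker e\subset\im e$ on $H^*(B;\R)$. In degree two, $\im e=\R e$ meets $\ker e$ only in $0$, while $\ker e$ has codimension one. So $H^2(B;\R)=\R e$. In degree one, $\im e=0$, so $e:H^1\to H^3$ is injective. If $H^1\ne0$, Poincar\'e duality gives $\alpha,\beta\in H^1$ with $\alpha\beta e\ne0$. Then $\alpha\beta$ is a nonzero multiple of $e$, which contradicts $(\alpha\beta)^2=0$. Thus $B$ has the Betti numbers of $\CP^2$.

Let $\widetilde B$ be the universal cover and $\Gamma=\pi_1(B)$. If $\Gamma$ is finite, the same argument applies to $\widetilde B$. Then $3=\chi(\widetilde B)=3|\Gamma|$, so $\Gamma$ is trivial.

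Suppose $\Gamma$ is infinite, so that $H^1(\widetilde B;\R)=H^4(\widetilde B;\R)=0$. The inclusion $\ker e\subset\im e$ on $\widetilde B$, in degrees $0$, $2$ and $3$, gives $e\ne0$, $H^2=\R e$ and $H^3=0$. So $1,e$ is a basis of $H^*(\widetilde B;\R)$. By the Leray-Hirsch theorem for $\widetilde B\to B\to K(\Gamma,1)$, the dimension of $H^*(B;\R)$ is even. This is a contradiction.

Hence $B$ is simply connected with $b_2=1$, and it is homeomorphic to $\CP^2$ by \cite{Fr}.

(ii) By (i), we can write $e=px$ with $x$ a generator and $p\ge1$. Since $\chi(B)=3$, Theorem \ref{thm:main}(ii) gives $p\le2$.
\end{proof}

\begin{cor}
Let $B$ be a compact K\"ahler surface with integral K\"ahler class $x$. The rotation has finite order in $\pi_1(\diff(M_p))$ iff $B=\CP^2$ and $px$ is once or twice the hyperplane class.
\end{cor}

\begin{proof}
A complex surface homeomorphic to $\CP^2$ is biholomorphic to it \cite{Yau}. Now use Theorem \ref{thm:five} and Remark \ref{rem:cpn}.
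\end{proof}

\begin{rem}
The actions on $S^2\times S^3$ in \cite{MRT1} rotate the fibers of circle bundles over $S^2\times S^2$ for which both Chern numbers are nonzero. By Theorem \ref{thm:five}(i), no nonzero iterate of any of them is homotopic to the trivial action. This proves the main theorem of \cite{MRT1} for the whole family, without WCS forms.
\end{rem}

\section{{\bf Rotations of Finite Order}}

In this section we show that the bound in Theorem \ref{thm:main}(i) is optimal.

Let $X$ be a closed oriented $3$-connected manifold of dimension $4m\ge12$, and let $P\to X$ be a principal $SU(2)$-bundle. For the diagonal circle $S^1\subset SU(2)$, set $B=P/S^1$, and let $x$ be the Euler class of $P\to B$. Then
$$n=2m+1,\qquad M_1=P,\qquad M_p=P/\Z_p,\qquad\chi(B)=2\chi(X).$$
The tangent bundle of $B$ is the sum of the pullback of $TX$ and a complex line bundle with Chern class $\pm2x$. In particular $M_p$ is spin. Since $P$ is $2$-connected, $\pi_1(M_p)=\Z_p$ and $H_2(M_p;\Q)=0$.

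We prove that $\rho$ is the only obstruction to lifting a power of $a$ to a loop of concordances, and that $\tau$ detects such loops rationally. We then choose $X$ so that both invariants vanish.

\begin{lem}\label{lem:lift}
If $Q(c_\zeta)=0$ for all $1\ne\zeta\in\Z_p$, then $a^{pk}$ lies in the image of $r:\pi_1C(M_p)\to\pi_1\diff(M_p)$ for some $k>0$.
\end{lem}

\begin{proof}
Write $M=M_p$. Let $\calA$ be the space of continuous $\Z_p$-equivariant maps $P\to P$ which cover the identity of $X$. Such a map has the form $y\mapsto yf(y)$, where $f:P\to SU(2)$ satisfies $f(yz)=z^{-1}f(y)z$ for $z\in\Z_p$. Thus $\calA$ is the space of sections of an oriented $S^3$-bundle over $M$. By obstruction theory, $\pi_1(\calA,{\rm id})$ has a finite filtration by subquotients of the groups $H^j(M;\pi_{j+1}S^3)$. These groups are finite, since $H^2(M;\Q)=0$ and $\pi_iS^3$ is finite for $i\ne3$. So $\pi_1(\calA,{\rm id})$ is finite.

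The lift of $a^p$ is a loop in $\calA$. Hence some $a^{pk}$ with $k>0$ has a null homotopy through self maps of $M$ over $X$. By (S1) we obtain a structure $[H]\in\calS_\partial(M\times D^2)$ with $\partial[H]=[\lambda(a^{pk})]$. The associated homotopy equivalence $E_{a^{pk}}\to M\times S^2$ commutes with the projections to $X$.

By (\ref{eq:E}), $x=-ku$ in the rational cohomology of $E_{a^{pk}}$, so $x^2=0$ there. The same holds on $M\times S^2$. On both manifolds, the total rational Pontryagin class is the pullback of that of $X$ times $1+4x^2=1$. By (S2), $\nu[H]$ has finite order. After replacing $k$ and $[H]$ by a common multiple, (\ref{eq:surg}) gives $[H]=\omega(z)$ for some $z\in L^s_{2n+4}(\Z[\Z_p])$.

Since $n$ is odd, Proposition \ref{prop:rho} and the hypothesis give $\rho_\zeta(a^{pk})=0$ for all $\zeta\ne1$. By (S4), $\sigma_\psi(z)$ is independent of $\psi$. By (S3), it is also odd under $\psi\mapsto\bar\psi$. So it vanishes, and $z$ has finite order.

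After passing to another multiple, we may therefore assume $[H]=0$. Then $\lambda(a^{pk})$ is concordant to the identity, i.e., it lies in the image of $\pi_0C(M\times I)$. This group is finite by (C1). For a further multiple, $\lambda(a^{pk})$ is trivial, and (\ref{eq:conc}) finishes the proof.
\end{proof}

The image of $r$ consists of loops which are null homotopic through maps, so it lies in $\Pi$. Set $U=\{\zeta\in\Z_p:\operatorname{Im}\zeta>0\}$, and define
$$t:\pi_1C(M_p)\to\R^U,\qquad t(\beta)=\bigl(\tau_\zeta(r\beta)\bigr)_{\zeta\in U}.$$

\begin{lem}\label{lem:detect}
If $P$ is $3$-connected, then every element of $\ker t$ has finite order.
\end{lem}

\begin{proof}
By (C2), $\pi_1C(M_p)$ has rank $\lfloor(p-1)/2\rfloor=|U|$. It therefore suffices to show that the image of $t$ spans $\R^U$ over $\R$. We claim that this span contains
$$v_s=\bigl(\Cl(\zeta^s)\bigr)_{\zeta\in U}\quad\text{for every }s\in\Z.$$
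Let $d$ be the order of $g=e^{2\pi is/p}$. If $d\le2$, then $v_s=0$, so assume $d\ge3$. Set
$$\Sigma=SU(2)/\Z_d,\qquad N=\Sigma\times D^{4m}\ \subset\ M'=\Sigma\times S^{4m}.$$
The manifold $M'$ arises from the trivial bundle over $S^{4m}$, with $d$ in place of $p$. Its base $S^2\times S^{4m}$ has $Q=0$ by Lemma \ref{lem:Q}(iii), and has Euler characteristic $4$. By Lemma \ref{lem:lift}, the power $(a')^{dk}$ of its rotation lifts to $\pi_1C(M')$ for some $k>0$. By (C2), this lift comes from an element $\beta\in\pi_1C(N)$.

Since $\pi_2(M_p)=0$, there is a map $\Sigma\to M_p$ which takes the generator $e^{2\pi i/d}$ of $\pi_1(\Sigma)$ to $g$. By general position we may assume it is an embedding. Its normal bundle is a spin bundle of rank $4m$ over a $3$-manifold, and hence is trivial. So $N$ embeds in $M_p$, and $\beta$ extends by the identity to $\beta_s\in\pi_1C(M_p)$.

The bundle $F_\zeta$ on $M_p$ and the bundle $F_{\zeta^s}$ on $M'$ have the same restriction to $N$. The loops $r\beta_s$ and $(a')^{dk}$ are extensions by the identity of the same loop in $\diff_\partial(N)$. By (T1) and (T2), their torsions both equal the torsion of the resulting $N$-bundle. Proposition \ref{prop:torsion} for $M'$ now gives $t(\beta_s)=-4dk\,v_s$, which proves the claim.

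It remains to show that the $v_s$ span. Let $f\in\R^U$ be orthogonal to all of them, and set $h(s)=\sum_{\zeta\in U}f(\zeta)\operatorname{Im}\zeta^s$. Then $h$ is periodic, and $\sum_{l\ge1}h(ls)/l^2=0$ for every $s$. At a point $s$ where $|h|$ is maximal,
$$|h(s)|\le|h(s)|\sum_{l\ge2}l^{-2}=\Bigl(\frac{\pi^2}{6}-1\Bigr)|h(s)|.$$
Hence $h=0$. By linear independence of characters, $f=0$.
\end{proof}

\begin{lem}\label{lem:construct}
Let $m\ge3$, and let $q$ be an odd rational polynomial of degree $2m+1$. There is a pair $(X,P)$ as above such that $P$ is $3$-connected, $\chi(X)=0$, and $Q$ is a nonzero multiple of $q$.
\end{lem}

\begin{proof}
The polynomial $Q_{P/S^1,x}$ is defined for any $SU(2)$-bundle over a closed spin $4m$-manifold. It is an additive invariant of the bordism class in $\Omega^{\rm Spin}_{4m}(BSU(2))$.

Let $V$ be a K3 surface. For $0\le j\le m$, pull back the Hopf bundle to the spin manifold $\mathbb{HP}^j\times V^{m-j}$. Then $B=\CP^{2j+1}\times V^{m-j}$. Since $\sign(V)\neq0$, Lemma \ref{lem:Q} shows that $Q$ is a nonzero multiple of $c^{2j+1}$. So for some integer combination of these bordism classes, $Q$ is a nonzero multiple of $q$. After doubling this combination, we may assume that its representatives have even Euler characteristic.

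By surgery on spheres of dimension at most three, choose a representative for which $X\to B{\rm Spin}\times BSU(2)$ is $4$-connected. Then $X$ is $3$-connected and $\pi_4(X)\to\pi_3(SU(2))$ is onto, so $P$ is $3$-connected. Connected sum with $S^4\times S^{4m-4}$ or $S^5\times S^{4m-5}$, carrying the trivial bundle, preserves these properties and the bordism class. It changes $\chi(X)$ by $2$ or $-2$, respectively. Thus we can arrange $\chi(X)=0$.
\end{proof}

\begin{thm}\label{thm:sharp}
Let $n\ge7$ be odd, and let $1\le p\le n+1$. There is a closed simply connected $2n$-manifold $B$ and a class $x\in H^2(B;\Z)$ with $x^n\ne0$, such that the fiber rotation has finite order in $\pi_1(\diff(M_p))$.
\end{thm}

\begin{proof}
Write $n=2m+1$, and set
$$q(c)=c^{\,n+1-p}\bigl((c+1)^p-(c-1)^p\bigr).$$
This polynomial is odd, has degree $n$, and vanishes at every $c_\zeta$. Choose $(X,P)$ by Lemma \ref{lem:construct}. Then $B=P/S^1$ is simply connected. Since $Q$ has degree $n$, Lemma \ref{lem:Q}(i) gives $x^n\ne0$.

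By Lemma \ref{lem:lift}, $a^{pk}=r\beta$ for some $k>0$ and $\beta\in\pi_1C(M_p)$. Since $\chi(B)=0$, Proposition \ref{prop:torsion} gives $t(\beta)=0$. By Lemma \ref{lem:detect}, $\beta$ has finite order, and hence so does $a$.
\end{proof}

\begin{rem}
For $p\ge3$, these rotations have infinite order in the isometry group of every invariant metric, by Theorem \ref{thm:isom}. So the optimal bounds for isometry groups and for diffeomorphism groups are different.
\end{rem}

\section{{\bf The Fundamental Group of $\diff(M_p)$}}

In this section we show that $\pi_1(\diff(M_p))$ is infinite for all $p\ge3$, even when the rotation has finite order. In dimension five we use Watanabe's theorem that $\pi_1(\diff_\partial(D^5))\otimes\Q\ne0$; see \cite{Wat} and \cite[Thm.~1.1]{BW}.

\begin{thm}\label{thm:infinite}
Assume $x^n\ne0$. Then $\pi_1(\diff(M_p))$ contains an element of infinite order in each of the following cases:

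(i) $p\ge3$;

(ii) $p=2$ and $n$ is even;

(iii) $n=2$.
\end{thm}

\begin{proof}
For $n=1$, this is Theorem \ref{thm:main}(i).

Let $n=2$. By Theorem \ref{thm:five}, we may assume that $B$ is homeomorphic to $\CP^2$ and that $px$ is once or twice a generator. The universal cover of $M_p$ is then a homotopy $5$-sphere, and so is diffeomorphic to $S^5$. Take $\delta\in\pi_1(\diff_\partial(D^5))$ of infinite order, and insert it in a disk in $M_p$. The deck transformations preserve orientation, so the resulting loop lifts to the image of $\delta$ or $\delta^2$ in $\pi_1(\diff(S^5))$. The lift has infinite order, because $\diff(S^5)\simeq O(6)\times\diff_\partial(D^5)$. Hence so does the loop on $M_p$.

Now let $n\ge3$. If the fiber has infinite order in $\pi_1(M_p)$, evaluation at a point shows that $a$ has infinite order. Otherwise, let $d$ be the order of the fiber. By general position, we can attach a $2$-handle to a tubular neighborhood of a fiber, inside $M_p$, so as to kill $d$ times its core. This gives a codimension zero submanifold $N\simeq S^1\cup_de^2$. We have $\pi_1(N)=\Z_d$ and $H_2(N;\Q)=0$, and $\epsilon$ maps $\pi_1(N)$ onto $\Z_p$.

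In cases (i) and (ii), there is a nonconstant function on the characters of $\Z_p$ with $\sigma_{\bar\psi}=(-1)^n\sigma_\psi$. By (S3), we can choose $z\in L^s_{2n+4}(\Z[\Z_d])$ such that $\sigma_{\psi\circ\epsilon}(z)$ is not constant in $\psi$. Then
$$\mu=\sum_\psi\sigma_{\psi\circ\epsilon}(z)\,\psi(\zeta)\neq0\quad\text{for some }\zeta\ne1.$$
Let $\phi\in\diff_\partial(N\times I)$ represent $\partial\omega(z)$. By (C1) and (\ref{eq:conc}), $[\phi^j]=\lambda(\delta)$ for some $j>0$ and some $\delta\in\pi_1\diff_\partial(N)$. Extend $\delta$ by the identity to an element of $\Pi$.

The total space $E_{\delta^k}$ is obtained from $M_p\times S^2$ by removing $N\times D^2$ and regluing it by $\phi^{jk}$. This replaces $N\times D^2$ with the domain of $\omega(jkz)$. By (S4), $\rho_\zeta(\delta^k)=\pm jk\mu$, which is nonzero for $k\ne0$. Thus $\delta$ has infinite order.
\end{proof}

\begin{rem}
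For $n\ge5$, the list in Theorem \ref{thm:infinite} cannot be enlarged. In the remaining cases, $B=\CP^n$ gives $M=S^{2n+1}$, or $M=\RP^{2n+1}$ with $n$ odd, and $\pi_1(\diff(M))$ is finite; cf.~\cite{FH,HJ}. Indeed, $\pi_1(\operatorname{Map}(M,M),{\rm id})$ and $[M\times D^2/\partial,G/O]$ are finite. The image of $\omega$ is finite, by (S3) if $n$ is odd and by the finiteness of the group of homotopy spheres if $M$ is a sphere. The finitely generated group $\pi_1C(M)$ has rank zero by (C2). Finiteness then follows from (S1), (C1) and (\ref{eq:conc}).
\end{rem}

\end{document}
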